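\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\rth}{{\mathbb{R}^3}}
\newcommand{\vo}{v_{\text{\o}}}
\newcommand{\zK}{\zeta_{\mathcal{K}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the frequency multiplier estimates]{A short proof of the frequency multiplier estimates for the relativistic Boltzmann operator without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp asymptotics, due to Jang and Strain, for the frequency multiplier of the linearized relativistic Boltzmann operator without angular cutoff. The proof rests on one change of variables, which reduces to a dilation of the half-line in the rest frame of one particle. It needs neither a Carleman-type representation nor Bessel functions, and it removes the loss of $\varepsilon$ from the bound on the lower order term. We also determine the effect of the momentum truncation in the original definition of the splitting, which leads to a correction of that definition.
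\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of fast particles is described by the special relativistic Boltzmann equation. When the rest mass and the speed of light equal one, it reads
\[
\partial_tF+\frac{p}{p^0}\cdot\nabla_xF=Q(F,F),\qquad p^0=\sqrt{1+|p|^2}.
\]
In center-of-momentum coordinates \cite{dG,StrainCoord} the collision operator is
\[
Q(f,h)=\int_\rth dq\int_{\mathbb{S}^2}d\omega\ \vo\,\sigma(g,\theta)\,[f(p')h(q')-f(p)h(q)],
\]
with the notation of Section \ref{sec:notation}. For long-range interactions the kernel $\sigma$ is not integrable at $\theta=0$, so the gain and loss terms cannot be separated.

\subsection{Motivation}
Near equilibrium, the weight in the dissipation norm of the linearized operator is determined by a function of $p$ called the \textit{frequency multiplier}. In the Newtonian theory its growth was found by Pao \cite{Pao}, and it enters the coercivity and stability results of \cite{MS,GrS}. Jang and Strain \cite{JS} obtained the relativistic counterpart and used it to construct global solutions in \cite{JS2}.

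Their proof derives two new representations of the multiplier by integrating out delta functions on $\mathbb{R}^4\times\mathbb{R}^4$. It averages them to produce a square, and then estimates the resulting Bessel integrals on several regions. We show that one can stay in the original variables, where each of the three required bounds takes a few lines.

\subsection{Notations}\label{sec:notation}
We identify $p\in\rth$ with the four-vector $p^\mu=(p^0,p)$, and we use the Lorentz product $p^\mu q_\mu=-p^0q^0+p\cdot q$. Lengths and orthogonality of four-vectors refer to this product. We set
\begin{gather*}
g=g(p,q)\eqdef\sqrt{(p^\mu-q^\mu)(p_\mu-q_\mu)}=\sqrt{2(p^0q^0-p\cdot q-1)},\\
s\eqdef-(p^\mu+q^\mu)(p_\mu+q_\mu)=g^2+4,\qquad \vo\eqdef\frac{g\sqrt s}{p^0q^0}.
\end{gather*}
We discard the null set $q=p$, so that $g>0$.

The boost taking $(\sqrt s,0)$ to $p^\mu+q^\mu$ sends $(0,\omega)$, $\omega\in\mathbb{S}^2$, to a four-vector $\omega^\mu$. This identifies $\mathbb{S}^2$ isometrically with the unit sphere of the Euclidean three-space orthogonal to $p^\mu+q^\mu$. The post-collisional momenta and the scattering angle are given by
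\[
p'^\mu=\frac{p^\mu+q^\mu}{2}+\frac g2\omega^\mu,\qquad
q'^\mu=\frac{p^\mu+q^\mu}{2}-\frac g2\omega^\mu,\qquad
\cos\theta=\frac{(p^\mu-q^\mu)\omega_\mu}{g}.
\]
We use the polar coordinates $\omega^\mu=g^{-1}(p^\mu-q^\mu)\cos\theta-n^\mu\sin\theta$. Here $n^\mu$ runs over the unit circle of the Euclidean plane orthogonal to $p^\mu$ and $q^\mu$, and $d\phi$ denotes arc length on this circle. With
\[
t\eqdef\sin^2\frac\theta2\in(0,1),
\]
we have $d\omega=2\,dt\,d\phi$ and
\begin{equation}\label{qprime}
q'^\mu=(1-t)q^\mu+tp^\mu+g\sqrt{t(1-t)}\,n^\mu .
\end{equation}
Computing the lengths of $q'^\mu-p^\mu$ and $q'^\mu-q^\mu$ gives
\begin{equation}\label{gtilde}
g(p,q')=g\sqrt{1-t},\qquad g(q,q')=g\sqrt t .
\end{equation}
The time component of \eqref{qprime} gives the energy transfer
\begin{equation}\label{Delta}
\Delta\eqdef q'^0-q^0=t(p^0-q^0)+g\sqrt{t(1-t)}\,n^0 .
\end{equation}
Note that the last term is odd under the symmetry $n^\mu\mapsto-n^\mu$ of the circle.

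We write $A\lesssim B$ when $A\le CB$, and $A\approx B$ when $A\lesssim B\lesssim A$. The constant $C$ depends only on the kernel $\sigma$ and, where they occur, on the parameters $\kappa$ and $m$.

\subsection{Main hypothesis on the collision kernel}
Let $\sigma(g,\theta)=\Phi(g)\sigma_0(\theta)$, where
\begin{equation}\label{hyp.Phi}
\Phi(g)=C_\Phi g^\rho,\qquad C_\Phi>0,\qquad\rho>-4,
\end{equation}
and where $\sigma_0\ge0$ satisfies, for some $\gamma\in(0,2)$,
\begin{equation}\label{hyp.ang}
\sigma_0(\theta)\sin\theta\approx\theta^{-1-\gamma}\ \text{ on }(0,\pi/2],\qquad
\int_{\pi/2}^\pi d\theta\ \sigma_0(\theta)\sin\theta<\infty .
\end{equation}
Thus $\sigma_0\approx t^{-1-\gamma/2}$ for $0<t\le\frac12$. The hard and soft interactions of \cite{JS} together form the range $-2<\rho<2$, with $\sigma_0=0$ for $\theta>\pi/2$.

\subsection{Linearization and the frequency multiplier}
Let $J(q)=e^{-q^0}/4\pi$ be the relativistic Maxwellian. For fixed $p$ we introduce the measure
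\[
d\Pi\eqdef\vo\,\sigma(g,\theta)\,dq\,d\omega\quad\text{on }\rth\times\mathbb{S}^2,
\]
and under the integral sign we abbreviate $J=J(q)$ and $J'=J(q')$. The substitution $F=J+\sqrt Jf$ produces, among the linear terms,
\[
J(p)^{-1/2}Q(\sqrt Jf,J)(p)=\int d\Pi\ \sqrt{JJ'}\,\big(f(p')-f(p)\big)-\tilde\zeta(p)f(p).
\]
The coefficient $\tilde\zeta$ is the frequency multiplier:
\begin{equation}\label{tildezeta}
\tilde\zeta(p)\eqdef\lim_{\delta\downarrow0}\tilde\zeta_\delta(p),\qquad
\tilde\zeta_\delta(p)\eqdef\int_{t>\delta}d\Pi\ \sqrt J\big(\sqrt J-\sqrt{J'}\big).
\end{equation}
We prove below that the limit exists. Equivalently, one may omit $\delta$ and integrate in $\phi$ first; see Remark \ref{rem:after}.

\subsection{Main theorem}

\begin{theorem}\label{main.thm}
Assume \eqref{hyp.Phi} and \eqref{hyp.ang}. Then the limit \eqref{tildezeta} exists for every $p\in\rth$, and
\[
\tilde\zeta=\zeta+\zK ,
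\]
where the functions $\zeta$ and $\zK$ defined in \eqref{def.zeta} and \eqref{def.zetaK} satisfy
\begin{equation}\label{asymptotics}
\zeta(p)\approx(p^0)^{\frac{\rho+\gamma}{2}}\qquad\text{and}\qquad|\zK(p)|\lesssim(p^0)^{\frac\rho2}.
\end{equation}
\end{theorem}

In \cite[Theorem 1.2]{JS} such a splitting is stated for $-2<\rho<2$, with the weaker bound $C_\varepsilon(p^0)^{\frac\rho2+\varepsilon}$ on the second term. For $|p|>1$ our $\zeta$ is exactly the function called $\zeta'$ in \cite[Section 1.7]{JS}. The theorem there is phrased in terms of truncated functions, which depend on a large parameter $m$. We denote them by $\zeta^{(m)}$ and $\zK^{(m)}$ and recall them in Appendix \ref{app:trunc}. Our method covers them as well.

\begin{proposition}\label{prop.trunc}
Assume \eqref{hyp.Phi} and \eqref{hyp.ang}, and fix $m\ge1$. Then for all $p$,
\begin{gather}
\zeta^{(m)}(p)\approx(p^0)^{\frac{\rho+\gamma}{2}},\qquad|\zK^{(m)}(p)|\lesssim(p^0)^{\frac\rho2},\label{trunc.a}\\
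|\tilde\zeta(p)-\zeta^{(m)}(p)|\lesssim(p^0)^{\frac\rho2+\frac\gamma2\left(1-\frac1m\right)}.\label{trunc.b}
\end{gather}
If $m>1$, the two sides of \eqref{trunc.b} are comparable for large $|p|$.
\end{proposition}

By \eqref{trunc.a}, both estimates of \cite{JS} hold for the functions defined there, with $\varepsilon=0$. The last assertion shows, however, that these two functions do not add up to $\tilde\zeta$ when $m>1$. The definition of the splitting in \cite{JS} therefore needs a correction, whose source is identified in Remark \ref{rem:source}. Theorem \ref{main.thm} makes the correction by dropping the truncation. One can also keep $\zeta^{(m)}$ and take $\tilde\zeta-\zeta^{(m)}$ as the second term. By \eqref{trunc.b}, the conclusion of \cite[Theorem 1.2]{JS} then holds whenever $\frac\gamma2(1-\frac1m)\le\varepsilon$.

\subsection{The main difficulty in the relativistic case}
For the Newtonian equation there is a quick argument, recalled in \cite[Section 1.6]{JS}. One applies the identity $a(a-b)=\frac12(a-b)^2+\frac12(a^2-b^2)$ to the square roots of the Maxwellians. The square gives the leading term, and the cancellation lemma of \cite{ADVW} shows that the rest has lower order.

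That lemma is proved by passing from a pre-collisional to a post-collisional velocity at fixed $\omega$. The corresponding relativistic Jacobian is very complicated and has no positive lower bound \cite{CJS}. In addition, \cite[Section 1.6]{JS} observes that $\int d\Pi\,J'$ can diverge for a bounded angular kernel. For these reasons the Newtonian argument was set aside in \cite{JS}.

We avoid the first obstacle by fixing only $\theta$ and integrating over $\phi$. This operation is Lorentz invariant, so we may take $p=0$, and there only a radial variable matters. The divergence comes from $\theta\to\pi$, and the weight introduced next removes it.

\subsection{Main decomposition}
Put $H(g)\eqdef g^4(g^2+4)\Phi(g)$. Using \eqref{gtilde}, we define
\begin{equation}\label{def.w}
w\eqdef\frac{H(g(p,q'))}{H(g(p,q))}=(1-t)^{2+\frac\rho2}\Big(1-\frac{g^2}{s}\,t\Big).
\end{equation}
Since $g^2\le s$ and $\rho>-4$, Bernoulli's inequality gives
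\begin{equation}\label{w.bounds}
1-\Big(3+\frac\rho2\Big)t\le(1-t)^{3+\frac\rho2}\le w\le1 .
\end{equation}
This weight is the exact factor for the change of variables $q'\to q$.

\begin{lemma}\label{lem.change}
For $p\in\rth$, $0<t<1$ and every Borel function $f\ge0$,
\begin{equation}\label{change}
\int_\rth dq\int_0^{2\pi}d\phi\ \vo\Phi(g)\,w\,f(q')=\int_\rth dq\int_0^{2\pi}d\phi\ \vo\Phi(g)\,f(q).
\end{equation}
\end{lemma}

We insert $w$ into the Newtonian identity. Expanding the square verifies that
\begin{multline}\label{algebra}
\sqrt J\big(\sqrt J-\sqrt{J'}\big)=\frac w2\big(\sqrt J-\sqrt{J'}\big)^2\\
+(1-w)\Big(\frac12J-\sqrt{JJ'}\Big)+\frac12\big(J-wJ'\big).
\end{multline}
The last term integrates to zero by Lemma \ref{lem.change}. We therefore define
\begin{align}
\zeta(p)&\eqdef\frac12\int d\Pi\ w\,\big(\sqrt J-\sqrt{J'}\big)^2,\label{def.zeta}\\
\zK(p)&\eqdef\int d\Pi\ (1-w)\Big(\frac12J-\sqrt{JJ'}\Big).\label{def.zetaK}
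\end{align}

\subsection{Some useful estimates}
The pointwise inequalities in the next lemma are standard \cite{GS}. The integral bound is the only one needed for our upper estimates.

\begin{lemma}\label{lem.useful}
We have $|p^0-q^0|\le|p-q|$ and
\begin{equation}\label{g.ineq}
\frac{|p-q|^2+|p\times q|^2}{p^0q^0}\le g^2\le s\le4p^0q^0 .
\end{equation}
For each $\kappa>0$ we have, uniformly in $p\in\rth$ and $A>0$,
\begin{equation}\label{basic}
\int d\Pi\ e^{-\kappa q^0}\min\{1,At\}\lesssim A^{\frac\gamma2}(p^0)^{\frac\rho2}.
\end{equation}
\end{lemma}

Lemmas \ref{lem.change} and \ref{lem.useful} are proved in Appendix \ref{app:change}.

\subsection{Proof of the main theorem}
We deduce Theorem \ref{main.thm} from Propositions \ref{prop.lower}, \ref{prop.upper} and \ref{prop.rem} below. Let $\zeta_\delta$ and $\zeta_{\mathcal K,\delta}$ be the integrals \eqref{def.zeta} and \eqref{def.zetaK} restricted to $t>\delta$. By \eqref{basic} with $A=1/\delta$, the function $\sqrt J$ is $\Pi$-integrable on $\{t>\delta\}$, and hence so are $J$ and $\sqrt{JJ'}$. Integrating \eqref{change} against $2\sigma_0\,dt$ gives
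\[
\int_{t>\delta}d\Pi\ wJ'=\int_{t>\delta}d\Pi\ J<\infty .
\]
We may thus integrate \eqref{algebra} term by term, which yields
\begin{equation}\label{split.delta}
\tilde\zeta_\delta=\zeta_\delta+\zeta_{\mathcal K,\delta}.
\end{equation}
Proposition \ref{prop.rem} shows that $|\zeta_{\mathcal K,\delta}|\lesssim(p^0)^{\rho/2}$ and that $\zeta_{\mathcal K,\delta}\to\zK$ as $\delta\downarrow0$. Together with Proposition \ref{prop.upper} this gives
\[
0\le\zeta_\delta=\tilde\zeta_\delta-\zeta_{\mathcal K,\delta}\lesssim(p^0)^{\frac{\rho+\gamma}2},
\]
uniformly in $\delta$. By monotone convergence $\zeta_\delta\uparrow\zeta$, so $\zeta$ obeys the same bound. Now \eqref{split.delta} shows that the limit \eqref{tildezeta} exists and equals $\zeta+\zK$. The lower bound on $\zeta$ is Proposition \ref{prop.lower}. \qed

\begin{remark}\label{rem:after}
(i) The right side of \eqref{mean} below minus its left side is non-negative. By the bounds just proved, its $\Pi$-integrals over $\{t>\delta\}$ are bounded uniformly in $\delta$. Hence the $\phi$-average of the integrand in \eqref{tildezeta} is absolutely integrable, and its integral is $\tilde\zeta$.

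(ii) Only the constants change if $J$ is replaced by $\sqrt J$ throughout the proof. In particular,
\begin{equation}\label{half}
\int d\Pi\ w\,\big(J^{1/4}-J'^{1/4}\big)^2\lesssim(p^0)^{\frac{\rho+\gamma}2}.
\end{equation}
\end{remark}

\subsection{Related literature}
The closest earlier work is \cite{JS}, whose theorem is also incorporated in \cite{JS2}. We know of no other proof, and all our references to definitions and numbering are to \cite{JS}. The weight \eqref{def.w} and the positive quantity \eqref{def.zeta} appear there in different variables. Lemma \ref{lem.change} could also be extracted from the delta function computation in \cite[Appendix A]{JS}, which builds on \cite{StrainSoft}. The scheme of completing the square and changing variables in the rest belongs to the Newtonian theory \cite{Villani,ADVW,GrS}. What we add is the proof of Lemma \ref{lem.change} by symmetry, and the observation that all the estimates are elementary in the pre-collisional variables. No result of \cite{JS} or \cite{JS2} is used.

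\subsection{Outline}
Section \ref{sec:lower} bounds $\zeta$ from below, Section \ref{sec:upper} bounds $\tilde\zeta_\delta$ from above, and Section \ref{sec:rem} bounds $\zK$. With Appendix \ref{app:change} they complete the proof of Theorem \ref{main.thm}. Appendix \ref{app:trunc} serves only to compare our splitting with that of \cite{JS}, and it proves Proposition \ref{prop.trunc}.

\section{Leading order lower bound estimate}\label{sec:lower}

The integrand of $\zeta$ is non-negative, so it suffices to find enough collisions in which a slow particle changes its energy by an amount of order one.

\begin{proposition}\label{prop.lower}
For all $p\in\rth$ we have $\zeta(p)\gtrsim(p^0)^{\frac{\rho+\gamma}2}$.
\end{proposition}

\begin{proof}
Let $D=\{|q|\le\frac14\}$ if $|p|\ge1$, and let $D=\{2\le q^0\le3\}$ if $|p|<1$. In both cases $q^0\le3$ and $|p^0-q^0|\ge p^0/4$ on $D$. By Lemma \ref{lem.useful} we get $g^2\approx s\approx p^0$, and so $\vo\Phi(g)\approx(p^0)^{\rho/2}$ on $D$. For $0<\tau\le\frac12$ let
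\[
E_\tau\eqdef\big\{q\in D,\quad\tau/2\le t\le\tau,\quad(p^0-q^0)\,n^0\ge0\big\}.
\]
The last condition holds on at least half of the circle. Therefore \eqref{hyp.ang} gives $\Pi(E_\tau)\gtrsim(p^0)^{\rho/2}\tau^{-\gamma/2}$. On $E_\tau$ the two terms of \eqref{Delta} have the same sign, so
\begin{equation}\label{Delta.lower}
|\Delta|\ge t\,|p^0-q^0|\ge\tau p^0/8 .
\end{equation}
On this set we also have $w\gtrsim1$ by \eqref{w.bounds}, and $J\gtrsim1$. Since $(\sqrt J-\sqrt{J'})^2=J(1-e^{-\Delta/2})^2$, we conclude that
\begin{equation}\label{E.lower}
\int_{E_\tau}d\Pi\ w\,\big(\sqrt J-\sqrt{J'}\big)^2\gtrsim(p^0)^{\frac\rho2}\,\tau^{-\frac\gamma2}\min\{1,\tau p^0\}^2 .
\end{equation}
Now take $\tau=1/(2p^0)$.
\end{proof}

\section{Leading order upper bound estimate}\label{sec:upper}

Because of \eqref{split.delta} we need only a one-sided bound on $\tilde\zeta_\delta$. It follows from the convexity of the exponential.

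\begin{proposition}\label{prop.upper}
We have $\tilde\zeta_\delta(p)\le C(p^0)^{\frac{\rho+\gamma}2}$, with $C$ independent of $p$ and $\delta$.
\end{proposition}

\begin{proof}
The integrand in \eqref{tildezeta} is $J(1-e^{-\Delta/2})$, and $1-e^{-\Delta/2}\le\min\{1,\Delta/2\}$. By \eqref{Delta}, the average of $\Delta$ over the circle is $t(p^0-q^0)\le tp^0$. Hence
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}d\phi\ \sqrt J\big(\sqrt J-\sqrt{J'}\big)\le J\min\{1,tp^0\}.
\end{equation}
Apply \eqref{basic} with $A=p^0$.
\end{proof}

\section{Lower order upper bound estimate}\label{sec:rem}

In $\zK$ the factor $1-w$ already cancels the angular singularity.

\begin{proposition}\label{prop.rem}
For all $p\in\rth$ we have
\[
\int d\Pi\ \Big|(1-w)\Big(\frac12J-\sqrt{JJ'}\Big)\Big|\lesssim(p^0)^{\frac\rho2}.
\]
\end{proposition}

\begin{proof}
By \eqref{w.bounds} and $J,J'\le1$, the integrand is at most $(3+\frac\rho2)\,t\sqrt J$. Apply \eqref{basic} with $A=1$.
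\end{proof}

\appendix

\section{The change of variables and the elementary estimates}\label{app:change}

\subsection{Derivation of the change of variables}

\begin{proof}[Proof of Lemma \ref{lem.change}]
Multiply both sides of \eqref{change} by $p^0$, and call the results $\mathcal A_p(f)$ and $\mathcal B_p(f)$. Note that $p^0\vo\,dq=g\sqrt s\,dq/q^0$. A proper orthochronous Lorentz transformation $\Lambda$ preserves $dq/q^0$, $g$, $s$ and $w$. It maps the unit circle orthogonal to $p^\mu,q^\mu$ isometrically onto the one orthogonal to their images, and it commutes with the linear formula \eqref{qprime}. Thus
\[
\mathcal A_{\Lambda p}(f)=\mathcal A_p(f\circ\Lambda),\qquad\mathcal B_{\Lambda p}(f)=\mathcal B_p(f\circ\Lambda).
\]
We use this twice. First, every $p$ is the image of $0$ under a boost, so we may assume $p=0$. Second, rotations fix $p=0$. By Tonelli's theorem we may then replace $f$ by its average over all rotations. So we may assume that $f$ is radial, say $f(q)=h(g(0,q))$.

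For $p=0$ we have $q^0=1+g^2/2$ and $|q|=g\sqrt s/2$. On radial functions, therefore,
\[
\frac{dq}{q^0}=4\pi|q|\,dq^0=2\pi g^2\sqrt s\,dg,\qquad g\sqrt s\,\Phi(g)\frac{dq}{q^0}=2\pi H(g)\frac{dg}{g}.
\]
By \eqref{gtilde} and \eqref{def.w} we obtain
\[
\mathcal A_0(f)=4\pi^2\int_0^\infty\frac{dg}{g}\,(Hh)\big(g\sqrt{1-t}\big),\qquad
\mathcal B_0(f)=4\pi^2\int_0^\infty\frac{dg}{g}\,(Hh)(g).
\]
These are equal because $dg/g$ is invariant under dilations.
\end{proof}

\subsection{Proof of the elementary estimates}

\begin{proof}[Proof of Lemma \ref{lem.useful}]
The triangle and Cauchy--Schwarz inequalities for the Euclidean vectors $(1,p)$ and $(1,\pm q)$ give $|p^0-q^0|\le|p-q|$ and $|1\pm p\cdot q|\le p^0q^0$. Hence $s=2(p^0q^0+1-p\cdot q)\le4p^0q^0$, and
\[
|p-q|^2+|p\times q|^2=(p^0q^0)^2-(1+p\cdot q)^2=\frac{g^2}{2}(p^0q^0+1+p\cdot q)\le g^2p^0q^0 .
\]
This proves \eqref{g.ineq}.

The integral in \eqref{basic} is the product of an integral in $\omega$ and an integral in $q$. By \eqref{hyp.ang} and scaling, the first satisfies
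\[
\int_{\mathbb{S}^2}d\omega\ \sigma_0\min\{1,At\}\lesssim\int_0^\infty dt\ \frac{\min\{1,At\}}{t^{1+\gamma/2}}+\min\{1,A\}\lesssim A^{\frac\gamma2}.
\]
It remains to show that $\int dq\,\vo\Phi(g)e^{-\kappa q^0}\lesssim(p^0)^{\rho/2}$. By \eqref{g.ineq},
\[
\vo\Phi(g)\lesssim\frac{g^{1+\rho}}{\sqrt{p^0q^0}}\lesssim
\begin{cases}(p^0q^0)^{\rho/2},&\rho\ge-1,\\
|p-q|^{1+\rho}(p^0q^0)^{-1-\rho/2},&-4<\rho<-1.\end{cases}
\]
Powers of $q^0$ are absorbed by $e^{-\kappa q^0/2}$, which settles the first case. In the second case we need
\[
\int_\rth dq\ |p-q|^{1+\rho}e^{-\kappa q^0/2}\lesssim(p^0)^{1+\rho}.
\]
This is clear on the region $|p-q|\ge p^0/2$. On its complement $q^0\ge p^0/2$, so that part is at most $Ce^{-\kappa p^0/4}(p^0)^{4+\rho}\lesssim(p^0)^{1+\rho}$.
\end{proof}

\section{The truncated multipliers}\label{app:trunc}

\subsection{The definitions of Jang and Strain}
For $|p|\le1$ the definitions in \cite[Section 1.7]{JS} are $\zeta^{(m)}=(p^0)^{(\rho+\gamma)/2}$ and $\zK^{(m)}=\tilde\zeta-\zeta^{(m)}$; we assign the sphere $|p|=1$ to this case. Here Proposition \ref{prop.trunc} only says that $\tilde\zeta$ is bounded, which follows from Theorem \ref{main.thm}.

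From now on let $|p|>1$ and $R\eqdef\frac12|p|^{1/m}$. For $y>0$ put
\begin{gather*}
\lambda=\tfrac12\big(\sqrt{y^2+1}-1\big),\quad g_\Lambda^2=g^2+s\lambda,\quad s_\Lambda=g_\Lambda^2+4,\quad\cos\theta_\Lambda=\frac{2g^2}{g_\Lambda^2}-1,\\
w_\Lambda=\frac{H(g)}{H(g_\Lambda)},\qquad X=-\frac{p^0+q^0}{2}\,\lambda+\frac{|p\times q|}{2g}\,y\cos\phi .
\end{gather*}
For a function $G(x,w)$ let
\[
\mathcal I[G]\eqdef\frac1{2\pi p^0}\int_{|q|\le R}\frac{dq}{q^0}\frac{e^{-q^0}\sqrt s}{g}\int_0^\infty\frac{y\,dy}{\sqrt{y^2+1}}\,s_\Lambda\sigma(g_\Lambda,\theta_\Lambda)\int_0^\pi d\phi\ G(e^X,w_\Lambda).
\]
When the Bessel functions in \cite{JS} are written as integrals over $\phi$, the definitions become
\begin{equation}\label{JS.def}
\zeta^{(m)}=\mathcal I\Big[\frac w2(x-1)^2\Big],\qquad
\zK^{(m)}=\tilde\zeta_1+\mathcal I\Big[(1-w)\Big(\frac{x^2}2-x\Big)\Big].
\end{equation}
In this appendix $\tilde\zeta_1$ denotes, as in \cite{JS}, the contribution of $|q|\ge R$ to $\tilde\zeta$ in \eqref{tildezeta}. The normalizing constant $c'$ of \cite{JS} has been given its value $\frac12$. This value follows from the next lemma, applied with $R=\infty$ and $G=x^2-x$ to a kernel restricted to $t>\delta$.

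\subsection{Return to the pre-collisional variables}
We first compute $n^0$. The projection of $(1,0,0,0)$ onto the plane orthogonal to $p^\mu+q^\mu$ and $p^\mu-q^\mu$ has squared length
\[
-1+\frac{(p^0+q^0)^2}{s}-\frac{(p^0-q^0)^2}{g^2}=\frac{4|p\times q|^2}{g^2s}.
\]
With a suitable origin for $\phi$ we therefore have
\begin{equation}\label{n0}
n^0=\frac{2|p\times q|}{g\sqrt s}\cos\phi .
\end{equation}
Then $g|n^0|\le2\sqrt{p^0q^0}$ by \eqref{g.ineq}, and \eqref{Delta} gives
\begin{equation}\label{energy.upper}
\sqrt{q'^0}\le\sqrt{q^0}+\sqrt{tp^0},\qquad|\Delta|\le3\sqrt t\,p^0q^0 .
\end{equation}

\begin{lemma}\label{lem.dict}
If $G\ge0$, or if the right side converges absolutely, then
\[
\mathcal I[G]=\int_{|q'|\le R}d\Pi\ J'\,G\big(\sqrt{J/J'},w\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat $G\ge0$. Given $q$ and $t$, choose $y$ so that $g_\Lambda^2=g^2/(1-t)$. Then $\theta_\Lambda=\theta$. Define
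\[
q_*^\mu\eqdef q^\mu+\lambda(p^\mu+q^\mu)-\tfrac12\sqrt s\,y\,n^\mu .
\]
Using $y^2=4\lambda(1+\lambda)$ we find $q_*^\mu q_{*\mu}=-1$ and $-p_\mu q_*^\mu=1+g_\Lambda^2/2$. So $q_*^\mu$ is the four-vector of a momentum $q_*$, and
\[
g(p,q_*)=g_\Lambda,\qquad g(q_*,q)=\sqrt{s\lambda}=g_\Lambda\sqrt t .
\]
We claim that for fixed $t$ and every Borel function $F\ge0$,
\begin{equation}\label{change2}
\int_\rth dq\int_0^{2\pi}d\phi\ \vo\Phi(g)\,w\,F(q,q')=\int_\rth dq\int_0^{2\pi}d\phi\ \vo\Phi(g)\,F(q_*,q).
\end{equation}
As in the proof of Lemma \ref{lem.change}, we may assume that $p=0$ and that $F$ is invariant under simultaneous rotations of its arguments. Then $F(u,v)$ depends only on $g(0,u)$, $g(0,v)$ and $g(u,v)$. On both sides of \eqref{change2} these three numbers are in the ratio $1:\sqrt{1-t}:\sqrt t$. Thus $F$ may be replaced on both sides by the same function of its second argument alone, and \eqref{change2} reduces to \eqref{change}.

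Apply \eqref{change2} to $F=w^{-1}J'\,G(\sqrt{J/J'},w)\,1_{|q'|\le R}$, where $w$ is regarded as a function of $(q,q')$ through \eqref{def.w}. Then integrate against $2\sigma_0\,dt$. On the right side $w$ becomes $w_\Lambda$. The ratio $\sqrt{J/J'}$ becomes $e^X$, because $q_*^0-q^0=-2X$ by \eqref{n0}. Finally, $t=1-g^2/g_\Lambda^2$ gives
\[
2\,dt=\frac{g^2s}{g_\Lambda^4}\frac{y\,dy}{\sqrt{y^2+1}},\qquad
\frac{\vo\Phi(g)\sigma_0}{w_\Lambda}\,2\,dt=\frac{\sqrt s}{p^0q^0g}\,s_\Lambda\sigma(g_\Lambda,\theta_\Lambda)\frac{y\,dy}{\sqrt{y^2+1}}.
\]
Since $J(q)=e^{-q^0}/4\pi$ and the integrand is even in $\phi$, the right side is $\mathcal I[G]$.
\end{proof}

Consequently $\zeta^{(m)}$ and $\zK^{(m)}-\tilde\zeta_1$ are the integrals \eqref{def.zeta} and \eqref{def.zetaK} restricted to $|q'|\le R$. The lemma also holds with $R=\infty$, and this identifies $\zeta$ with the untruncated function $\zeta'$ of \cite{JS}.

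\subsection{Estimates for the truncated multipliers}

\begin{proof}[Proof of Proposition \ref{prop.trunc}]
We begin with \eqref{trunc.a}. The upper bound on $\zeta^{(m)}$ follows from $\zeta^{(m)}\le\zeta$. For the lower bound take $\tau=10^{-3}/p^0$. On $E_\tau$, \eqref{energy.upper} gives
\[
\sqrt{q'^0}\le(17/16)^{1/4}+10^{-3/2}<(5/4)^{1/4}.
\]
So $|q'|\le\frac12\le R$ there, and \eqref{E.lower} yields $\zeta^{(m)}\gtrsim(p^0)^{(\rho+\gamma)/2}$.

Proposition \ref{prop.rem} bounds $\zK^{(m)}-\tilde\zeta_1$. For $\tilde\zeta_1$ we use Taylor's formula:
\[
J\Big|1-e^{-\Delta/2}-\frac\Delta2\Big|\le\frac{\Delta^2}{8}\max\big\{J,\sqrt{JJ'}\big\}\le\Delta^2\sqrt J .
\]
By \eqref{Delta} and \eqref{energy.upper}, the $\phi$-average of $J(1-e^{-\Delta/2})$ is therefore at most $Ct(p^0q^0)^2\sqrt J$ in absolute value. Now \eqref{basic} gives
\[
|\tilde\zeta_1|\lesssim e^{-R/4}(p^0)^{2+\frac\rho2}\lesssim(p^0)^{\frac\rho2}.
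\]
This proves \eqref{trunc.a}.

For the remaining assertions we write
\begin{equation}\label{tail}
\tilde\zeta-\zeta^{(m)}=\zK+T,\qquad T\eqdef\frac12\int_{|q'|>R}d\Pi\ w\,\big(\sqrt J-\sqrt{J'}\big)^2 .
\end{equation}
Consider first the part of $T$ where $q^0\le R/4$. There $J'\le J$, and \eqref{energy.upper} forces $t\ge R/(4p^0)$. The integrand is then at most $J\min\{1,4p^0t/R\}$, and \eqref{basic} applies. On the part where $q^0>R/4$ we have
\[
\big(\sqrt J-\sqrt{J'}\big)^2\le4e^{-R/8}\big(J^{1/4}-J'^{1/4}\big)^2,
\]
and \eqref{half} applies. Together these give
\[
T\lesssim\big(R^{-\frac\gamma2}+e^{-R/8}\big)(p^0)^{\frac{\rho+\gamma}2}\lesssim(p^0)^{\frac\rho2+\frac\gamma2\left(1-\frac1m\right)},
\]
and \eqref{trunc.b} follows from \eqref{tail} and \eqref{asymptotics}.

Finally let $m>1$, and let $|p|$ be so large that $\tau\eqdef8R/p^0\le\frac12$. On $E_\tau$ we have $\Delta>0$, so \eqref{Delta.lower} gives $q'^0\ge1+R$ and hence $|q'|>R$. By \eqref{E.lower},
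\[
T\gtrsim(p^0)^{\frac\rho2}(p^0/R)^{\frac\gamma2}\approx(p^0)^{\frac\rho2+\frac\gamma2\left(1-\frac1m\right)}.
\]
For large $|p|$ this dominates $|\zK|\lesssim(p^0)^{\rho/2}$ in \eqref{tail}, which completes the proof.
\end{proof}

\begin{remark}\label{rem:source}
In \cite[Remark 1.5]{JS} the different representations of $\tilde\zeta$ are taken to remain equal after the $q$ integral is restricted. Lemma \ref{lem.dict} shows that the variable called $q$ in $\mathcal I$ is the post-collisional momentum, whereas in \eqref{tildezeta} it is the pre-collisional one. Collisions with $|q|<R<|q'|$ are thus counted in neither function in \eqref{JS.def}. These are the collisions that give the lower bound on $T$.
\end{remark}

\end{document}
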